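\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\setlist[enumerate]{label={\rm\roman*)}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ind}[1]{\mathbf{1}_{[#1]}}
\newcommand{\e}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\wa}{\mathsf{a}}
\newcommand{\wb}{\mathsf{b}}

\title{\bf The Limit Law of the Longest Increasing Subsequence\\ of Brownian Separable Permutons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\noindent{\bf Abstract.} The length of the longest increasing subsequence of $n$ points drawn from the Brownian separable permuton of parameter $p$ is known to grow like $X(p)n^{\alpha}$, where $\alpha$ is explicit and $X(p)$ is random. Adhikari, Borga, Budzinski, Da Silva and S\'enizergues asked for the law of $X(p)$. We identify it through a quadratic recursion for a determining sequence of moments. We further find the behaviour of both tails, and confirm two predictions of these authors: $X(p)$ has a density, which is in fact smooth, and distinct values of $p$ give distinct laws.
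\end{quote}

\section{Introduction}

\textsc{The length of the longest} increasing subsequence is among the best studied statistics of a permutation. For uniform permutations, its limit law is the Tracy-Widom distribution~\cite{bdj}. Many families of pattern-avoiding permutations look very different: they converge to a random fractal measure, the Brownian separable permuton. Permutations drawn from this measure have their own growth exponent and their own limit law. The exponent was found recently, and the law is the subject of this paper.

\paragraph{Signed trees.} A \emph{signed tree} is a finite plane tree in which every internal node has two children and carries a sign, $\oplus$ or $\ominus$. Reading the signs as direct and skew sums turns the tree into a permutation with one entry per leaf. The length $L(T)$ of its longest increasing subsequence, which we call the \emph{value} of $T$, is computed as follows:
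\begin{enumerate}
\item if $T$ is a single leaf, then $L(T)=1$;
\item if the root has subtrees $T'$ and $T''$, then $L(T)=L(T')+L(T'')$ when its sign is $\oplus$, and $L(T)=\max\{L(T'),L(T'')\}$ when its sign is $\ominus$.
\end{enumerate}
Fix $p\in(0,1)$. Let $T_n$ be a uniform plane binary tree with $n$ leaves, whose signs are independently $\oplus$ with probability $p$. Its permutation is distributed as a sample of size $n$ from the Brownian separable permuton of parameter $p$. The variable $L(T_n)$ is also the clique number of a sample from the Brownian cographon \cite[Sections 1.1 and 1.2]{abbds}.

\paragraph{Background.} Bassino, Bouvel, F\'eray, Gerin and Pierrot~\cite{sep} obtained the permuton with $p=1/2$ as the limit of uniform separable permutations. Other values of $p$ arise from substitution-closed classes~\cite{univ}; see~\cite{survey} for a survey. Bassino et al.~\cite{linear} showed that $L(T_n)=o(n)$ in probability, and Borga, Da Silva and Gwynne~\cite{bdg} placed $L(T_n)$ between two powers of $n$. The strongest result is due to Adhikari, Borga, Budzinski, Da Silva and S\'enizergues \cite[Theorem 1.1]{abbds}. Let $\gamma\in(1/2,1)$ be the solution of
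\begin{equation}\label{eq:gamma}
1-p+p\,\frac{\Gamma(1-\gamma)^2}{\Gamma(1-2\gamma)}=0,\qquad\text{and put }\alpha=\frac1{2\gamma}.
\end{equation}
(This is their equation (1.3), rewritten with the duplication formula. For $p=1/2$, $\alpha\approx0.815$.) They proved that there is a random variable $X=X(p)$, almost surely positive and finite, such that
\begin{equation}\label{eq:X}
\frac{L(T_n)}{n^\alpha}\to X
\end{equation}
in distribution, and even almost surely under the natural coupling.

Their proof does not yield the law of $X$. In \cite[Section 1.3]{abbds} they pose the problem of identifying it, and ask in particular about its expectation, its tails, and whether it determines $p$. After their Theorem 1.1, they predict that it does determine $p$ and that it is absolutely continuous.

\paragraph{Galton-Watson processes.} Let $T$ be the \emph{unconditional} tree, in which each node is independently a leaf, a $\oplus$ node or a $\ominus$ node, with probabilities $1/2$, $p/2$ and $(1-p)/2$. Write $N$ for its number of leaves and $L=L(T)$. Then $T_n$ is $T$ conditioned on $N=n$, and the Catalan numbers give
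\begin{equation}\label{eq:size}
\P\{N=n\}\sim\frac1{2\sqrt\pi\,n^{3/2}}.
\end{equation}
We take our plan from the work of Brandenberger, Devroye and Reddad~\cite{bdr} on the Horton-Strahler number. They first study a recursively defined parameter on the unconditional tree, where its distribution satisfies an exact equation. They then pass to a fixed size, using independent trees hanging from a spine in one direction, and a rotation of the preorder sequence in the other. Here the same two devices supply the estimates needed to take the exact equation to the limit and to solve it there. The unconditional tree is also central in \cite{abbds}, but \eqref{eq:X} is the only result of that paper on which we rely.

\smallskip
We will show that $X=cY$, where the scale factor $c$ is the limit of an explicit sequence and the law of $Y$ is determined by
\[
\E\{Y^{-(2j-1)\gamma}\}=\sqrt\pi\,(2j-1)\,j!\,u_j,\qquad j\ge1.
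\]
The numbers $u_j$ obey a quadratic recursion with explicit coefficients (Theorem~\ref{thm:law}), and the mean of $Y$ is an integral of their generating function (Corollary~\ref{cor:mean}).

We then prove that $Y$ has a smooth density (Theorem~\ref{thm:density}), and that
\begin{align*}
-\log\P\{Y\le y\}&\sim r\,y^{-1/\alpha}&&\text{as }y\to0,\\
\P\{Y>y\}&\sim B\,y^{-1/(2-2\alpha)}\exp\big(-(1-\alpha)(\alpha^\alpha\theta y)^{1/(1-\alpha)}\big)&&\text{as }y\to\infty
\end{align*}
(Theorems~\ref{thm:left} and~\ref{thm:right}). The constants are positive, and $r$ and $\theta$ are read from the same generating function. It follows that the law of $X(p)$ determines $p$.

Throughout, $K$ denotes a finite positive constant that may depend on $p$ and change from line to line.

\section{Unconditional Galton-Watson Trees}

We start with the exact equation. For $x>0$, define the triangle
\[
\Delta_x=\{(y,y')\in(0,x]^2:\ y+y'>x\}.
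\]
It consists of the pairs of values for which the sign of the parent decides whether $x$ is exceeded. Let $(N',L')$ be an independent copy of $(N,L)$.

\begin{lem}\label{lem:rec}
For complex $|z|\le1$ and real $x\ge1$,
\[
\big(1-\E\{z^N\ind{L\le x}\}\big)^2=1-z+p\,\E\{z^{N+N'}\ind{(L,L')\in\Delta_x}\}.
\]
\end{lem}
\begin{proof}
Call the two expectations $F$ and $D$. Conditioning on the root gives $2F=z+(1-p)F^2+p(F^2-D)$, which rearranges to the statement.
\end{proof}

Taking $z=1$ shows that the probabilities $q_k=\P\{L=k\}$ satisfy
\begin{equation}\label{eq:q}
(1-q_1-\dots-q_k)^2=p\sum_{i,j\le k<i+j}q_iq_j .
\end{equation}
As $q_k$ ranges over $[0,1-q_1-\dots-q_{k-1}]$, the left side decreases and the right side increases. Thus \eqref{eq:q} determines the $q_k$ one at a time, starting from $q_1=1/(1+\sqrt p)$. This sequence and its power-law decay were studied in~\cite{abbds}. The variable $z$ is what will give us access to the law of $X$.

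We need to know how powers interact with $\Delta_x$. For $a,b>-1$, we have
\begin{equation}\label{eq:beta}
x^{a+b}-p\iint_{\Delta_x}d(y^a)\,d(y'^{\,b})=w(a,b)\,x^{a+b},\qquad
w(a,b):=1-p+p\,\frac{\Gamma(1+a)\Gamma(1+b)}{\Gamma(1+a+b)}.
\end{equation}
Indeed, for $x=1$ the double integral equals $\int_0^1ay^{a-1}(1-(1-y)^b)\,dy$. This is a beta integral when $a>0$, and it is analytic in $\Re a>-1$. Equation \eqref{eq:gamma} says that $w(-\gamma,-\gamma)=0$, which leads to a short proof of the tail bound we need.

\begin{thm}\label{thm:uncond}
For every $x>0$, $\P\{L\ge x\}\le x^{-\gamma}$.
\end{thm}
\begin{proof}
It suffices to treat integers. Suppose that $k$ is the least integer with $a:=k^\gamma\P\{L\ge k\}>1$; then $k\ge2$. Let $Z$ satisfy $\P\{Z\ge y\}=\min\{1,ay^{-\gamma}\}$. We have $\P\{L\ge y\}\le\P\{Z\ge y\}$ for $y\le k$, with equality at $k$. We can thus couple the variables so that the events $\{L<k\}$ and $\{Z<k\}$ coincide, with $L\le Z$ on this event. Take an independent copy $(L',Z')$. By \eqref{eq:q} and \eqref{eq:beta},
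\begin{align*}
a^2k^{-2\gamma}=p\,\P\{L,L'<k\le L+L'\}&\le p\,\P\{(Z,Z')\in\Delta_k\}\\
&<pa^2\iint_{\Delta_k}d(y^{-\gamma})\,d(y'^{-\gamma})=a^2k^{-2\gamma}.
\end{align*}
The strict inequality holds because $Z$ has no mass on $(0,1)$. This is a contradiction.
\end{proof}

\section{Upper Bound via Rotations}

We now transfer Theorem~\ref{thm:uncond} to $T_n$, adapting \cite[Section 4]{bdr}. A large value of $L(T_n)$ must be visible in one half of the rotated preorder sequence. The other half is independent of it and pays for the conditioning.

\paragraph{Words and forests.} Consider words in the letters $\bullet$ (leaf), $\oplus$ and $\ominus$. Read in preorder, a word $\wa$ describes a forest whose last tree may have some vacant places. Give each vacancy the value $0$, and let $\omega(\wa)$ be the sum of the values of the trees. In a concatenation $\wa\wb$, the trees of $\wb$ fill the vacancies of $\wa$ in order, and any that remain become new trees. Raising one argument of a sum or a maximum raises the result by at most the same amount. Hence
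\begin{equation}\label{eq:sub}
\omega(\wa)\le\omega(\wa\wb)\le\omega(\wa)+\omega(\wb).
\end{equation}
Now take i.i.d.\ letters with probabilities $1/2$, $p/2$ and $(1-p)/2$. They encode independent copies $T^{(1)},T^{(2)},\dots$ of $T$. Let $\omega_m$ be the value of $\omega$ on the first $m$ letters. Let $S_m$ be the number of signs minus the number of leaves among them; this is a simple random walk.

\begin{lem}\label{lem:omega}
For all positive integers $n,k,\ell$, we have $\P\{\omega_n\ge k\ell\}\le\exp(Knk^{-2\gamma}-\ell)$.
\end{lem}
\begin{proof}
The first $m$ letters meet $J=1-\min_{0\le i<m}S_i$ trees, and $\E\{J\}\le3\sqrt m$ by Doob's inequality. The event $\{J\ge i\}$ is independent of $T^{(i)}$. Markov's inequality and Theorem~\ref{thm:uncond} therefore give
\[
\P\{\omega_m\ge k\}\le\frac1k\,\E\Big\{\sum_{i=1}^J\min\{L(T^{(i)}),k\}\Big\}\le\frac{3\sqrt m}{(1-\gamma)k^{\gamma}}.
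\]
By \eqref{eq:sub}, $\omega_m$ has increments $0$ or $1$. Let $\tau_1$ be the first time it equals $k$. For a small constant $\delta>0$, we have just shown that $\P\{\tau_1\le\delta k^{2\gamma}\}\le1/6$. With $s=2/(\delta k^{2\gamma})$, it follows that $\E\{e^{-s\tau_1}\}\le1/6+e^{-2}<e^{-1}$.

As in the proof of Hoffmann-J\o rgensen's inequality~\cite{hj}, erase the first $\tau_1$ letters and repeat, obtaining i.i.d.\ times $\tau_1,\tau_2,\dots$. If $n<\tau_1+\dots+\tau_\ell$, then $\omega_n<k\ell$ by \eqref{eq:sub}. Thus
\[
\P\{\omega_n\ge k\ell\}\le\P\{\tau_1+\dots+\tau_\ell\le n\}\le e^{sn-\ell}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:upper}
For all positive integers $n,k,\ell$, we have $\P\{L(T_n)\ge3k\ell\}\le K\exp(Knk^{-2\gamma}-\ell)$.
\end{thm}
\begin{proof}
Write the first $2n-1$ letters as $\wa\wb$, where $\wa$ has length $n$, and let $A=\{S_{2n-1}=-1\}$. By the cycle lemma~\cite{dwass}, on $A$ exactly one rotation of $\wa\wb$ encodes a complete tree. Given $A$, this tree is distributed as $T_n$. Let $L^*$ be its value.

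Suppose that the rotation starts within $\wa$, so that it reads $\wa''\wb\wa'$ with $\wa=\wa'\wa''$. The word $\wa''$ encodes a single, possibly unfinished, tree. This is a subtree of the forest of $\wa$, so $\omega(\wa'')\le\omega(\wa)$. By \eqref{eq:sub}, $L^*\le2\omega(\wa)+\omega(\wb)$. The other case is symmetric, and in both, $L^*\le3\max\{\omega(\wa),\omega(\wb)\}$.

Given either half, $A$ prescribes the increment of the walk over the other half, which has probability at most $K/\sqrt n$. Since $\P\{A\}\ge1/(K\sqrt n)$,
\[
\P\{L(T_n)\ge3k\ell\}\le\frac{\P\{\omega(\wa)\ge k\ell,A\}+\P\{\omega(\wb)\ge k\ell,A\}}{\P\{A\}}\le K\,\P\{\omega_n\ge k\ell\}.
\]
Lemma~\ref{lem:omega} finishes the proof.
\end{proof}

\begin{cor}\label{cor:upper}
All positive moments converge in \eqref{eq:X}, and $\P\{X>x\}\le K\exp(-x^{1/(1-\alpha)}/K)$ for $x>0$.
\end{cor}
\begin{proof}
Taking $k=\lceil n^\alpha\rceil$ shows that $L(T_n)/n^\alpha$ has an exponential tail, uniformly in $n$. Taking $k=\lceil(2Kn/\ell)^\alpha\rceil$, with $K$ as in Theorem~\ref{thm:upper}, and letting $n\to\infty$ gives $\P\{X>3(2K)^\alpha\ell^{1-\alpha}\}\le Ke^{-\ell/2}$.
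\end{proof}

\section{The Limit Law via a Spine Decomposition}

Define $c>0$ and $Y=X/c$ by the normalization $\E\{Y^\gamma\}=\sqrt\pi/2$. In view of \eqref{eq:X} and \eqref{eq:size}, the size and value of a large unconditional tree should be described by the measure $M$ on $(0,\infty)^2$ given by
\[
\int g(t,y)\,dM=\int_0^\infty\E\{g(t,t^\alpha Y)\}\,\frac{dt}{2\sqrt\pi\,t^{3/2}}.
\]
Its discrete counterpart is $M_n=\sqrt n\,\P\{(N/n,\,L/(cn^\alpha))\in\cdot\,\}$.

For $\Re\lambda\ge0$, let $\nu_\lambda$ be the $y$-marginal of $e^{-\lambda t}M$, and write its tail as
\begin{equation}\label{eq:rho}
\rho_\lambda(x)=\nu_\lambda(x,\infty)=\int_0^\infty e^{-\lambda t}\,\P\{Y>xt^{-\alpha}\}\,\frac{dt}{2\sqrt\pi\,t^{3/2}}.
\end{equation}
Direct integration and a change of variables give
\begin{equation}\label{eq:scale}
\rho_0(x)=\tfrac12x^{-\gamma},\qquad \rho_\lambda(x)=x^{-\gamma}\rho_{\lambda x^{2\gamma}}(1),\qquad\int(1-e^{-\lambda t})\,dM=\sqrt\lambda.
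\end{equation}
Note that $|\nu_\lambda|\le\nu_{\Re\lambda}\le\nu_0$, so these measures have densities and $\rho_\lambda$ is locally Lipschitz. We abbreviate $\rho=\rho_1$ and $\nu=\nu_1$.

\begin{lem}\label{lem:limit}
\leavevmode
\begin{enumerate}
\item If $g$ is bounded, continuous $M$-almost everywhere, and $g(t,y)=O(t+y)$, then $\int g\,dM_n\to\int g\,dM$.
\item For $\Re\lambda\ge0$ and $x>0$,
\begin{equation}\label{eq:main}
\big(\sqrt\lambda+\rho_\lambda(x)\big)^2=\lambda+p\,(\nu_\lambda\otimes\nu_\lambda)(\Delta_x).
\end{equation}
\end{enumerate}
\end{lem}

Equation \eqref{eq:main} is the limit of Lemma~\ref{lem:rec}. The bounds of the two previous sections ensure that small trees leave no trace in it; the details are in Appendix~\ref{app:limit}.

We can now state the main theorem. Put $a_j=(2j-1)\gamma$ for $j\ge0$, and $w_{i,j}=w(a_i,a_j)$, with $w$ as in \eqref{eq:beta}. Then $w_{0,0}=0$. For $i,j\ge1$ we have $1-p\le w_{i,j}\le1$ and $1-p\le w_{0,j}\le Kj$. Define positive numbers $u_j$ by
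\begin{equation}\label{eq:u}
u_1=\frac1{w_{0,1}},\qquad u_j=\frac1{w_{0,j}}\sum_{i=1}^{j-1}w_{i,j-i}\,u_i\,u_{j-i}\quad(j\ge2).
\end{equation}

\begin{thm}\label{thm:law}
For every $p\in(0,1)$, we have $X=cY$, where
\[
c=\lim_{k\to\infty}k\,\big(2(1-q_1-\dots-q_k)\big)^{2\alpha}
\]
with $q_k$ given by \eqref{eq:q}, and where the law of $Y$ is the only law on $(0,\infty)$ such that
\begin{equation}\label{eq:moments}
\E\{Y^{-(2j-1)\gamma}\}=\sqrt\pi\,(2j-1)\,j!\,u_j\qquad\text{for all }j\ge1.
\end{equation}
Moreover, $u_j\le4^{j-1}$.
\end{thm}
\begin{proof}
Lemma~\ref{lem:limit} with $g=\ind{y>1}$ gives $\sqrt n\,\P\{L>cn^\alpha\}\to1/2$. By monotonicity, $2\P\{L>k\}\sim(k/c)^{-\gamma}$, which is the formula for $c$.

For $j\ge1$, let $m_j=\E\{Y^{-a_j}\}/(\sqrt\pi(2j-1)j!)$. Integrating in $t$ shows that
\begin{equation}\label{eq:mj}
\int\frac{t^j}{j!}\,\ind{y\le x}\,dM=m_jx^{a_j}.
\end{equation}
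We first bound $m_j$, using a version of Kesten's spine~\cite{kesten} with $j$ branches. Mark $j$ leaves of a tree and consider the union of their paths to the root. It has $j$ leaves and $j-1$ branch nodes, arranged in one of at most $4^{j-1}$ shapes. Each of these $2j-1$ nodes contributes a factor $1/2$ to the probability of the tree. Above each of them lies a possibly empty path, and from every node of this path an unmarked tree hangs to the left or to the right. If $L\le x$, then all hanging trees have value at most $x$. Each node of a path thus contributes at most $\frac12\cdot2\cdot\P\{L\le x\}$. Summing over the lengths of the paths,
\[
\E\Big\{\binom Nj\ind{L\le x}\Big\}\le\frac{4^{j-1}}{(2\P\{L>x\})^{2j-1}}.
\]
Take $x=cn^\alpha$ and multiply by $n^{1/2-j}$. The right side tends to $4^{j-1}$. On the left, keep only the event $\delta\le N/n\le1/\delta$, apply Lemma~\ref{lem:limit}, and let $\delta\to0$. We obtain $m_j\le4^{j-1}$.

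We may therefore expand in $\lambda$. Set $m_0=-1/2$. For $0<\lambda<1/4$ and $x\le1$, \eqref{eq:scale} and \eqref{eq:mj} give
\begin{equation}\label{eq:series}
\sqrt\lambda+\rho_\lambda(x)=\rho_0(x)+\int(1-e^{-\lambda t})\ind{y\le x}\,dM=-\sum_{j\ge0}m_j(-\lambda)^jx^{a_j}.
\end{equation}
Hence $\nu_\lambda=\sum_{j\ge0}m_j(-\lambda)^j\,d(y^{a_j})$ on $(0,1]$. Insert both series in \eqref{eq:main} at $x=1$ and use \eqref{eq:beta}. Each $d(y^{a_j})$ has constant sign and the $w_{i,j}$ grow at most linearly, so everything converges absolutely. The result is
\[
\sum_{i,j\ge0}w_{i,j}\,m_im_j\,(-\lambda)^{i+j}=\lambda.
\]
Comparing coefficients shows that $(m_j)_{j\ge1}$ satisfies \eqref{eq:u}. Thus $m_j=u_j$, proving \eqref{eq:moments}.

Finally, let $W=Y^{-1/\alpha}$. By \eqref{eq:moments}, the $k$-th moment of the finite measure $t^{1/2}\,\P\{W\in dt\}$ is known for every $k\ge0$, and is at most $K^{k+1}k!$. Such a measure is determined by its moments, and it in turn determines the law of $Y$.
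\end{proof}

The first instance of \eqref{eq:moments} already gives an identity that does not involve $c$:
\[
\E\{X^\gamma\}\,\E\{X^{-\gamma}\}=\frac{\pi/2}{1-p+p\pi\gamma/\sin(\pi\gamma)}.
\]
For $p=1/2$, this is about $1.028$. To reach the positive moments, let
\[
U(z)=\sum_{j\ge1}u_jz^j,
\]
and let $r\ge1/4$ be its radius of convergence.

\begin{cor}\label{cor:mean}
The function $U$ extends analytically to $\Re z<r$, and
\begin{equation}\label{eq:rhoU}
\rho(x)=x^{-\gamma}\big(\tfrac12-U(-x^{2\gamma})\big)-1\qquad\text{for all }x>0.
\end{equation}
For every $s>\gamma$, and in particular for $s=1$,
\[
\lim_{n\to\infty}\frac{\E\{L(T_n)^s\}}{n^{\alpha s}}=\E\{X^s\}=\frac{2\sqrt\pi\,s\,c^s}{\Gamma(\alpha s-1/2)}\int_0^\infty x^{s-1}\rho(x)\,dx.
\]
\end{cor}
\begin{proof}
By \eqref{eq:mj}, the extension is $U(z)=\int(e^{zt}-1)\ind{y\le1}\,dM$. The first equality in \eqref{eq:series} holds for all $\lambda>0$, so $\rho_\lambda(1)=\frac12-U(-\lambda)-\sqrt\lambda$. With \eqref{eq:scale}, this gives \eqref{eq:rhoU}. Next,
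\[
\int_0^\infty sx^{s-1}\rho(x)\,dx=\int e^{-t}y^s\,dM=\E\{Y^s\}\,\frac{\Gamma(\alpha s-1/2)}{2\sqrt\pi}.
\]
The convergence is Corollary~\ref{cor:upper}.
\end{proof}

\paragraph{A related result.} As $p\to0$, we have $\gamma\to1$ and $p\,\Gamma(1-\gamma)\to1/2$. Hence $w_{0,j}\to j+1/2$ and $w_{i,j}\to1$ for $i,j\ge1$. In this limit, \eqref{eq:u} becomes the Riccati equation $zU'+U/2=z+U^2$, and \eqref{eq:rhoU} becomes $\rho(x)=\coth(2x)-1$. This is the transform behind the theta law for the height of a binary tree~\cite{fo}. The laws of Theorem~\ref{thm:law} can thus be seen as deformations of the theta law.

\section{The Left Tail}

The recursion controls the growth of the negative moments, and hence the probability that $Y$ is small. The passage from moments to tails is a standard Tauberian argument (compare~\cite{kasahara}), which we spell out.

\begin{thm}\label{thm:left}
The radius $r$ is finite, and $-\log\P\{Y\le y\}\sim r\,y^{-1/\alpha}$ as $y\to0$.
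\end{thm}
\begin{proof}
Keeping one term in \eqref{eq:u} gives $u_{i+j}\ge u_iu_j/(K(i+j))$. A theorem of de Bruijn and Erd\H os~\cite{dbe} states that if $b_{i+j}\le b_i+b_j+h(i+j)$, with $h$ positive and increasing and $\sum_jh(j)/j^2<\infty$, then $b_j/j$ has a limit in $[-\infty,\infty)$. Applied to $b_j=-\log u_j$, it shows that $u_j^{1/j}\to1/r$ with $r<\infty$. For $W=Y^{-1/\alpha}$, Stirling's formula and \eqref{eq:moments} now give
\begin{equation}\label{eq:Wmom}
(j-\tfrac12)\int_0^\infty t^{j-3/2}\,\P\{W\ge t\}\,dt=\E\{W^{j-1/2}\}=\Big(\frac j{er}\Big)^je^{o(j)}.
\end{equation}
Markov's inequality with $j=\lceil rt\rceil$ yields $\P\{W\ge t\}\le e^{-rt+o(t)}$.

For the converse, fix $\delta\in(0,1)$ and substitute $t=js/r$ in \eqref{eq:Wmom}. The function $se^{-s}$ has a strict maximum $1/e$ at $s=1$. By the bound just proved, the range $|s-1|>\delta$ contributes an exponentially small fraction of the right side. The remaining range contributes at most $((1+\delta)j/r)^{j-1/2}\,\P\{W\ge(1-\delta)j/r\}$. Therefore
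\[
\P\{W\ge(1-\delta)j/r\}\ge(1+\delta)^{-j}e^{-j+o(j)}.
\]
Since $\delta$ is arbitrary and the tail is monotone, $-\log\P\{W\ge t\}\sim rt$.
\end{proof}

\begin{cor}
If $p\ne p'$, then $X(p')$ does not have the law of any constant multiple of $X(p)$.
\end{cor}
\begin{proof}
For every $b>0$, the ratio $\log(-\log\P\{bX\le x\})/\log(1/x)$ tends to $2\gamma$ as $x\to0$. Equation \eqref{eq:gamma} is linear in $p$, so $\gamma$ determines $p$.
\end{proof}

\section{The Density via a Maximum Principle}

By \eqref{eq:rho}, smoothness of the law of $Y$ will follow from rapid decay of $\rho_\lambda(x)$ along the line $\Re\lambda=1$. We will compare $\rho_\lambda$ with $\rho$, so we first describe the latter. The formula $\rho(x)=x^{-\gamma}\rho_{x^{2\gamma}}(1)$ extends $\rho$ analytically to the sector $|\arg x|<\alpha\pi/2$, where $|\rho(x)|\le\frac12|x|^{-\gamma}$.

\begin{lem}\label{lem:rho}
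There is a unique $\theta>0$ such that
\begin{equation}\label{eq:theta}
p\,\theta\int_0^\infty e^{\theta x}\rho(x)\,dx=1,\qquad\text{or equivalently}\qquad p\int_0^\infty(e^{\theta y}-1)\,\nu(dy)=1.
\end{equation}
There are $B_0,\e>0$ such that $\rho(x)\sim B_0\,x^{-3/2}e^{-\theta x}$ as $|x|\to\infty$, uniformly for $|\arg x|\le\e$.
\end{lem}

The proof is a singularity analysis of the Laplace transform of $\rho$, and is given in Appendix~\ref{app:rho}. The next lemma is the main step. At a point where a weighted version of $|\rho_\lambda|$ sets a record, the real part of \eqref{eq:main} leaves a gap proportional to $1-p$, and this forces the point to be close to zero.

\begin{lem}\label{lem:decay}
For every $m\ge1$ and $\delta>0$, there is a constant $K$ such that for all $x>0$ and real $|v|\ge\delta$,
\[
|\rho_{1+iv}(x)|\le K\,|v|^{1/2-m\alpha}\,x^{-m}e^{-\theta x}.
\]
\end{lem}
\begin{proof}
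In this proof, constants may depend on $m$ and $\delta$. Let $\lambda=1+iv$ and $g=\Re\sqrt\lambda-1$. Since $\Re\sqrt\lambda=\sqrt{(|\lambda|+1)/2}$, we have $g\ge|v|^{1/2}/K$. Write $\nu_\lambda(dy)=D(y)\,\nu(dy)$, where $|D|\le1$. By \eqref{eq:scale},
\begin{equation}\label{eq:gap}
\int_0^\infty(1-\Re D)\,d\nu=\Re\int(e^{-t}-e^{-\lambda t})\,dM=g.
\end{equation}
The function $\phi(x)=x^me^{\theta x}|\rho_\lambda(x)|$ is continuous and tends to $0$ at $0$. It is therefore enough to bound $\phi(x)$ at points $x$ where $\phi(x)=\max_{(0,x]}\phi>0$. Fix such a point, and put $Q(y)=\rho_\lambda(x-y)/\rho_\lambda(x)$. For $y\le x/2$,
\begin{equation}\label{eq:Q}
|Q(y)|\le e^{\theta y}(1-y/x)^{-m}\le e^{\theta y}(1+Ky/x).
\end{equation}
Split $\Delta_x$ into the square $(x/2,x]^2$ and the two symmetric parts in which one coordinate is at most $x/2$. After we subtract $\lambda$ and divide by $2\rho_\lambda(x)$, equation \eqref{eq:main} reads
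\begin{equation}\label{eq:split}
\sqrt\lambda=p\int_0^{x/2}(Q-1)D\,d\nu+\frac{p\,(\rho_\lambda(x/2)-\rho_\lambda(x))^2-\rho_\lambda(x)^2}{2\rho_\lambda(x)}.
\end{equation}
Lemma~\ref{lem:rho} and \eqref{eq:scale} give $|\rho_\lambda(y)|\le\rho(y)\le Ky^{-\gamma}e^{-\theta y}$ for all $y>0$. The last term of \eqref{eq:split} thus has modulus at most $|Q(x/2)|\,\rho(x/2)+2\rho(x)\le Kx^{-\gamma}$. In the integral we use
\[
\Re\big((Q-1)D\big)\le(|Q|-1)+(1-\Re D).
\]
Taking real parts in \eqref{eq:split}, and applying \eqref{eq:Q}, \eqref{eq:theta} and \eqref{eq:gap}, we find
\[
1+g\le1+pg+K\eta(x),\qquad\text{where }\ \eta(x)=x^{-\gamma}+\frac1x\int_0^xye^{\theta y}\,\nu(dy).
\]
Since $p<1$, this gives $|v|^{1/2}\le K\eta(x)$.

By \eqref{eq:theta}, $\int_1^\infty e^{\theta y}\nu(dy)<\infty$, so $\eta$ tends to $0$ at infinity by dominated convergence. As $|v|\ge\delta$, the point $x$ is therefore bounded by a constant. On a bounded interval, $\nu\le\nu_0$ gives $\eta(x)\le Kx^{-\gamma}$. Hence $x\le K|v|^{-\alpha}$, and
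\[
\phi(x)\le Kx^{m-\gamma}\le K|v|^{1/2-m\alpha}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:density}
The law of $X$ is absolutely continuous, with an infinitely differentiable density on $(0,\infty)$.
\end{thm}
\begin{proof}
By \eqref{eq:rho} and Lemma~\ref{lem:decay}, the integrable function $e^{-t}t^{-3/2}\,\P\{Y>t^{-\alpha}\}\ind{t>0}$ has a Fourier transform that decays faster than every power. It thus agrees almost everywhere with a smooth function. The same is then true of $\P\{Y>y\}$ on $(0,\infty)$, and by right-continuity the agreement holds everywhere. Since $0<Y<\infty$ almost surely, the result follows.
\end{proof}

\section{The Right Tail}

The last two lemmas are precise enough to invert \eqref{eq:rho} by the saddle point method.

\begin{thm}\label{thm:right}
Let $\theta$ be defined by \eqref{eq:rhoU} and \eqref{eq:theta}. There is a constant $B>0$ such that, as $y\to\infty$,
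\[
\P\{Y>y\}\sim B\,y^{-1/(2-2\alpha)}\exp\big(-(1-\alpha)(\alpha^\alpha\theta y)^{1/(1-\alpha)}\big).
\]
\end{thm}
\begin{proof}
Set $x=((\alpha\theta)^\alpha y)^{1/(1-\alpha)}$ and $t=\alpha\theta x$, so that $y=xt^{-\alpha}$. Fourier inversion in \eqref{eq:rho} is justified by Lemma~\ref{lem:decay} and Theorem~\ref{thm:density}. With $\lambda=1+iv$, it gives
\[
\P\{Y>y\}=\frac{t^{3/2}}{\sqrt\pi}\int_{-\infty}^\infty e^{\lambda t}\rho_\lambda(x)\,dv.
\]
We have $\alpha\lambda-\lambda^\alpha=-(1-\alpha)-\alpha(1-\alpha)v^2/2+O(|v|^3)$. Choose $\delta>0$ so small that, for $|v|\le\delta$, the error term has modulus at most $\alpha(1-\alpha)v^2/4$ and $|\arg\lambda^\alpha|\le\e$. In this range, \eqref{eq:scale} and Lemma~\ref{lem:rho} show that, uniformly in $v$,
\[
e^{\lambda t}\rho_\lambda(x)=e^{\lambda t}\sqrt\lambda\,\rho(\lambda^\alpha x)\sim B_0\,\lambda^{(1-3\alpha)/2}\,x^{-3/2}\,e^{\theta x(\alpha\lambda-\lambda^\alpha)}.
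\]
Substituting $v=s/\sqrt x$ and using dominated convergence, the integral over $|v|\le\delta$ is asymptotic to
\[
B_0\sqrt{\frac{2\pi}{\alpha(1-\alpha)\theta}}\;x^{-2}e^{-(1-\alpha)\theta x}.
\]
By Lemma~\ref{lem:decay} with $m=4$, the integral over $|v|>\delta$ is $O(x^{-4}e^{-(1-\alpha)\theta x})$. Therefore
\[
\P\{Y>y\}\sim B_0\,\alpha\theta\sqrt{\frac2{1-\alpha}}\;x^{-1/2}e^{-(1-\alpha)\theta x}.
\]
It remains to note that $\theta x=(\alpha^\alpha\theta y)^{1/(1-\alpha)}$.
\end{proof}

\section*{Conclusion and Future Work}

We identified the law of $X(p)$ by following the size and the value of an unconditional tree together. A rotation argument let us take the resulting equation to the limit, and a spine argument let us solve it as a power series. The same equation then gave the density and the tails. By \cite[Theorem 1.3]{abbds}, these results also describe the limit laws of the largest clique and the largest independent set in samples from the Brownian cographon.

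Two points could be sharpened. First, $c$ is given as a limit and $\E\{X\}$ as an integral, and we have no closed form for either. The factor $c$ is expected to vary among models with the same permuton limit \cite[Conjecture 1.4]{abbds}, while the law of $Y$ is not. Second, our result on the left tail is only logarithmic, and an equivalent like that of Theorem~\ref{thm:right} remains to be found.

\appendix

\section{Proofs for the Limit Equation}\label{app:limit}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
i) Fix $\delta\in(0,1)$. By \eqref{eq:X} and \eqref{eq:size}, the restriction of $M_n$ to $\{\delta<t<1/\delta\}$ converges weakly to that of $M$. The region $t\ge1/\delta$ has $M_n$-mass $O(\sqrt\delta)$. Corollary~\ref{cor:upper} gives $\E\{L(T_m)\}\le Km^\alpha$, so the region $t\le\delta$ contributes at most a constant times
\[
\sqrt n\sum_{m\le\delta n}m^{-3/2}\big(m/n+(m/n)^\alpha\big)=O(\delta^{\alpha-1/2}).
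\]
These bounds are uniform in $n$, and they also hold for $M$. Since $\alpha>1/2$, we conclude by letting $\delta\to0$.

ii) Apply Lemma~\ref{lem:rec} with $z=e^{-\lambda/n}$ and with $xcn^\alpha$ in place of $x$, and multiply by $n$. For large $n$,
\[
\Big(\int\big(1-e^{-\lambda t}\ind{y\le x}\big)\,dM_n\Big)^2=n(1-e^{-\lambda/n})+p\iint e^{-\lambda(t+t')}\ind{(y,y')\in\Delta_x}\,dM_n\,dM_n.
\]
By i) and \eqref{eq:scale}, the left side tends to $(\sqrt\lambda+\rho_\lambda(x))^2$. The double integral therefore tends to
\[
I(x)=\big((\sqrt\lambda+\rho_\lambda(x))^2-\lambda\big)/p.
\]
Let $\Delta_x^\delta$ be the part of $\Delta_x$ where both coordinates exceed $\delta$, and let $I_\delta(x)=(\nu_\lambda\otimes\nu_\lambda)(\Delta_x^\delta)$. We must show that $I=I_0$.

For $\delta>0$, part i) shows that the restrictions of $M_n$ to $\{y>\delta\}$ converge weakly. The boundary of $\Delta_x^\delta$ is null for $\nu_0\otimes\nu_0$, so the part of the double integral over $\Delta_x^\delta$ tends to $I_\delta(x)$. Hence
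\[
|I(x)-I_\delta(x)|\le\liminf_{n\to\infty}\,(M_n\otimes M_n)\{(y,y')\in\Delta_x\setminus\Delta_x^\delta\}.
\]
Fix $a>0$, take $\delta\le a/2$, and integrate over $x\ge a$. A pair $(y,y')$ belongs to $\Delta_x$ for $x$ in an interval of length $\min\{y,y'\}$. If it contributes to the right side, its larger coordinate exceeds $a/2$. Theorem~\ref{thm:uncond} gives $M_n\{y>b\}\le(cb)^{-\gamma}$ for all $b>0$. By Fatou's lemma,
\[
\int_a^\infty|I(x)-I_\delta(x)|\,dx\le\liminf_{n\to\infty}\,2M_n\{y>a/2\}\int y\ind{y\le\delta}\,dM_n=O(\delta^{1-\gamma}).
\]
Since $|\nu_\lambda|\le\nu_0$, the function $I_\delta$ is continuous and $I_\delta-I_0=O(\delta^{1-\gamma})$, uniformly on $[a,\infty)$. Letting $\delta\to0$, we see that the continuous functions $I$ and $I_0$ agree almost everywhere on $[a,\infty)$. As $a$ is arbitrary, they agree everywhere.
\end{proof}

\section{Proofs for the Transform}\label{app:rho}

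\begin{proof}[Proof of Lemma~\ref{lem:rho}]
\emph{The exponential rate.} For $a,b\ge1$ and $x=a+b$, the triangle $\Delta_x$ contains $(a,x]\times(b,x]$. Since $0<\rho\le1/2$ on $[1,\infty)$, equation \eqref{eq:main} gives
\[
3\rho(x)\ge2\rho(x)+\rho(x)^2\ge p\,(\rho(a)-\rho(x))(\rho(b)-\rho(x))\ge p\,\rho(a)\rho(b)-\rho(x).
\]
Thus $p\rho/4$ is supermultiplicative on $[1,\infty)$. By Fekete's lemma, $-x^{-1}\log\rho(x)$ tends to a finite limit, which we call $\theta$.

To see that $\theta>0$, let $x\ge1$ and split the integral \eqref{eq:rho} at $t=1$ and $t=x$. The range $t\ge x$ contributes at most $e^{-x}$. By Corollary~\ref{cor:upper}, the range $1\le t\le x$ contributes at most $\P\{Y>x^{1-\alpha}\}\le Ke^{-x/K}$. The range $t\le1$ contributes at most $K\int_0^1t^{-3/2}\exp(-xt^{-\alpha/(1-\alpha)}/K)\,dt$, which is also exponentially small in $x$.

\smallskip
\emph{The singularity.} For $\Re s>-\theta$, let
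\[
\hat\rho(s)=\int_0^\infty e^{-sx}\rho(x)\,dx,\qquad\Psi(s)=1+ps\hat\rho(s)=1+p\int_0^\infty(1-e^{-sy})\,\nu(dy).
\]
The convolution $\mathbf 1_{(0,y)}*\mathbf 1_{(0,y')}$ has derivative $\ind{x<\min\{y,y'\}}-\ind{(y,y')\in\Delta_x}$ at almost every $x>0$. Integrating against $\nu\otimes\nu$ gives $(\rho*\rho)'(x)=\rho(x)^2-(\nu\otimes\nu)(\Delta_x)$. Equation \eqref{eq:main} therefore becomes
\[
p\,(\rho*\rho)'+2\rho+(1-p)\rho^2=0\qquad\text{on }(0,\infty).
\]
Multiply by $e^{-sx}$ with $\Re s>0$, integrate over $[1,\infty)$, and integrate the first term by parts. The transforms of $\rho$ and $\rho*\rho$ over $(0,1)$ are entire, so
\[
ps\hat\rho(s)^2+2\hat\rho(s)=-(1-p)\int_1^\infty e^{-sx}\rho(x)^2\,dx+\text{an entire function}.
\]
Consequently, $\Psi^2=1+ps(ps\hat\rho^2+2\hat\rho)$ extends to an analytic function $H$ on $\Re s>-2\theta$.

By Landau's theorem \cite[Chapter II, \S5]{widder}, the Laplace transform of a nonnegative function is singular at its abscissa of convergence. Hence $\Psi$ is singular at $-\theta$. If $H$ were nonzero there, or had a zero of even order, its square root would be analytic. So $H$ has a zero of odd order at $-\theta$, and $\Psi(s)\to0$ as $s\downarrow-\theta$. By monotone convergence, this is \eqref{eq:theta}. The solution of \eqref{eq:theta} is unique by monotonicity.

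The function $\Psi$ is concave on $(-\theta,0]$, with $\Psi(0)=1$. Thus $\Psi(s)\ge(s+\theta)/\theta$ there, and the zero of $H$ must be simple. Moreover, $\Psi$ is continuous on $\Re s\ge-\theta$. For real $v\ne0$,
\[
\Re\Psi(-\theta+iv)=p\int_0^\infty e^{\theta y}(1-\cos vy)\,\nu(dy)>0,
\]
because $\nu$ has a density. Hence $H$ has no other zero on the line $\Re s=-\theta$.

\smallskip
\emph{The inversion.} We use a Hankel contour, as in \cite[Chapter VI]{fs}. Since $\alpha\pi/2>\pi/4$, we may rotate the ray of integration in $\hat\rho$ to $\arg x=\pm\pi/4$. This extends $\hat\rho$ to $|\arg s|<3\pi/4$, with $\hat\rho(s)=O(|s|^{\gamma-1})$ for $|\arg s|\le2\pi/3$.

Let $\Omega=\{s\ne-\theta:|\arg(s+\theta)|\le\pi/2+2\e\}$, where $\e\le\pi/24$. There is a $b$, independent of $\e$, such that every $s\in\Omega$ with $|\Im s|\ge b$ satisfies $|\arg s|\le2\pi/3$. On a thin rectangle around the segment from $-\theta-2ib$ to $-\theta+2ib$, the function $H(s)/(s+\theta)$ has no zeros. There, $\Psi$ continues as $\sqrt{s+\theta}$ times an analytic function. For $\e$ small enough, these two extensions and the half-plane $\Re s>-\theta$ cover $\Omega$. So $\hat\rho=(\Psi-1)/(ps)$ is analytic and bounded on $\Omega$, tends to zero at infinity, and satisfies
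\[
\hat\rho(s)=\frac1{p\theta}-\frac{\kappa}{p\theta}\sqrt{s+\theta}+O(|s+\theta|)\quad\text{on }\Omega,\qquad\text{where }\kappa=\sqrt{H'(-\theta)}>0.
\]
Laplace inversion and Jordan's lemma give $\rho(x)=\frac1{2\pi i}\int_{\partial\Omega}e^{sx}\hat\rho(s)\,ds$ for $x>0$. On $\partial\Omega$, we have $|e^{(s+\theta)x}|\le e^{-|s+\theta||x|\sin\e}$ whenever $|\arg x|\le\e$, so the formula extends to this sector by analyticity.

Now insert the expansion of $\hat\rho$. The constant term integrates to zero, the square root is handled by Hankel's formula with $\Gamma(-1/2)=-2\sqrt\pi$, and the error term is bounded directly. We obtain
\[
e^{\theta x}\rho(x)=\frac{\kappa}{2\sqrt\pi\,p\theta}\,x^{-3/2}+O(|x|^{-2}),
\]
uniformly for $|\arg x|\le\e$.
\end{proof}

\end{document}
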